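\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,tcolorbox}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\rank}{rank}

\title{Faster and Smaller Sensitivity Oracles for\\ Matroid Packing, Matroid Covering, Flows, and Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sensitivity oracle reports the optimum of a problem after any $f$ insertions and deletions. For $k$-packing in two sparse linear matroids of rank $r$ on $m$ elements, Choudhary, Kumar, and Saggi gave an oracle with $\Ot(km+k^2r^2)$ space and $O((fk^2)^\omega)$ query time. We remove the dependence on large $k$ from both bounds. Our oracle, for packing as well as covering, uses $\Ot(m+\min(k,f)^2r^2)$ space and answers in $\Ot(f^\omega)$ time (all our oracles are Monte Carlo).

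In directed graphs we obtain $\Ot(f^2n^2)$ space and $\Ot(f^\omega)$ query time for both exact $(s,t)$-max-flow and global min-cut. For max-flow this improves the query time from $\Ot(f^{3\omega})$. For global min-cut it also saves a factor $n$ in space, which is now optimal up to $f^2$ and logarithmic factors.

We further prove that polynomial dependence on $f$ in the space is necessary. Packing requires $\Omega(\min(k,f,r)\,r^2)$ bits. When updates are confined to $q$ vertices and $f\le q\le n/f$, max-flow requires $\Omega(f^2q^2)$ bits, which our oracle matches up to logarithmic factors.
\end{abstract}

\section{Introduction}

When a network gains or loses a few links, one would like to learn its new properties without examining all of it again. A \emph{sensitivity oracle} is a data structure that is built once and then answers questions about the instance under any set of at most $f$ updates. The benchmark in directed graphs is the reachability oracle of van den Brand and Saranurak~\cite{BS19}, with $\Ot(n^2)$ space and $O(f^\omega)$ query time, where $\omega$ is the exponent of matrix multiplication.

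Choudhary, Kumar, and Saggi~\cite{CKS26} recently extended this algebraic approach to matroid packing and covering, and through them to flows, cuts, and spanning structures. Their bounds are weaker than the benchmark in three ways.
\begin{itemize}
\item For $k$-packing, a query takes $O((fk^2)^\omega)$ time and the space grows as $k^2r^2$. For spanning trees of a dense graph, $k$ can be $\Theta(n)$, and the space is then $n^4$.
\item For $(s,t)$-max-flow, a query takes $\Ot(f^{3\omega})$ time.
\item For global min-cut, the space is $\Ot(f^2n^3)$, against a lower bound of $\Omega(n^2)$.
\end{itemize}
They also achieve query time $\Ot(f^\omega)$ by storing a table indexed by all pairs of elements that could ever be updated. If any edge may be inserted, this table has $n^4$ entries. This leaves the following question.

\begin{tcolorbox}[colback=white]
\emph{Can packing, flow, and cut queries be answered as fast as reachability queries, in space quadratic in the rank, no matter how large $k$ is?}
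\end{tcolorbox}

\subsection{Our Contributions}

Let $M_1,M_2$ be matroids on a ground set $E$ of size $m$, represented by $r\times m$ matrices with $O(1)$ nonzero entries per column. Let $\nu_k(E)$ be the largest size of a set that splits into $k$ independent sets of $M_1$, and also into $k$ independent sets of $M_2$. A \emph{$k$-packing} is such a set of size $kr$. When $M_1=M_2$, the set $E$ has a \emph{$k$-covering} if $\nu_k(E)=|E|$. Our main result answers the question for both problems.

\begin{theorem}\label{thm:main}
For all $k,f\ge1$, let $\kappa=\min(k,f)$. One can build in polynomial time an oracle of size $\Ot(m+\kappa^2r^2)$ that, given any set $U$ of at most $f$ insertions and deletions, returns $\nu_k(E+U)$ with high probability in $\Ot(f^\omega)$ time.
\end{theorem}

Table~\ref{tab} compares this result and its applications with~\cite{CKS26}.

\begin{table}[ht]
\centering\small
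\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}llllll@{}}
\toprule
&\multicolumn{2}{l}{\textbf{Prior work}~\cite{CKS26}}&\multicolumn{3}{l}{\textbf{This paper}}\\
\textbf{Problem}&Space&Query&Space&Query&Ref.\\
\midrule
$k$-packing&$km+k^2r^2$&$(fk^2)^\omega$&$m+\kappa^2r^2$&$f^\omega$&\ref{thm:main}\\
$k$-covering&$k^2r^2$&$(fk)^\omega$&$m+\kappa^2r^2$&$f^\omega$&\ref{thm:main}\\
Weighted $k$-packing&$km+Wk^3r^3$&$Wkr(fk^2)^\omega$&$m+Wk^2r^3$&$Wrf^\omega$&\ref{thm:weighted}\\
All-pairs $k$-bounded flow&$k^2n^2$&$(fk^2)^\omega$&$k^2n^2$&$(f+k)^\omega$&\ref{cor:allpairs}\\
$(s,t)$-max-flow&$f^2n^2$&$f^{3\omega}$&$f^2n^2$&$f^\omega$&\ref{thm:flow}\\
Min-cost max-flow&$Wf^3n^3$&$Wnf^{3\omega+1}$&$Wf^2n^3$&$Wnf^\omega$&\ref{cor:cost}\\
$s$- and global min-cut&$f^2n^3$&$f^{3\omega+1}$&$f^2n^2$&$f^\omega$&\ref{thm:global}\\
$k$ disjoint spanning trees&$k^2n^2$&$(fk^2)^\omega$&$\kappa^2n^2$&$f^\omega$&\ref{cor:trees}\\
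$\alpha$-factor&$f^2n^2$&$f^{3\omega}$&$f^2n^2$&$f^\omega$&\ref{cor:factor}\\
\bottomrule
\end{tabular}
\caption{Bounds up to logarithmic factors. Weights are integers in $[-W,W]$, and graphs are simple.}
\label{tab}
\end{table}

\paragraph{Arbitrary matroids.}
For $k\ge2f$, neither sparsity nor linearity is needed to reach query time $\Ot(f^\omega)$. The space is then quadratic in the number of present and insertable elements (Corollary~\ref{cor:general}).

\paragraph{Lower bounds and the remaining gap.}
The ideal statement would have space $\Ot(r^2)$ for every $k$ and $f$, apart from the list of deletable elements. We show that this is false: $\Omega(\kappa r^2)$ bits are needed for $\kappa\le r$ (Theorem~\ref{thm:lbpack}). Our max-flow oracle shrinks to $\Ot(f^2q^2)$ when updates are confined to $q$ vertices, and this is optimal for $f\le q\le n/f$ (Theorem~\ref{thm:lbflow}).

For unrestricted updates we do not determine the exact dependence on $f$. A factor $\kappa$ remains for matroids. For graphs, a factor $f^2$ remains above the $\Omega(n^2)$ bound of~\cite{CKS26}. The space of the weighted oracle still depends on $k$, and we prove no lower bound on query time.

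\subsection{Technical Overview}

\paragraph{Removing $k$ from the query time.}
As in~\cite{NSV94,CKS26}, $\nu_k$ is the rank of a sum of rank-one matrices, one per element, each built from two random vectors in $\F^k$. A query needs $f^2$ bilinear forms in these vectors, and each form costs $k^2$ operations. The minors, however, are \emph{linear} in each random vector. So it is enough that each vector avoids any given hyperplane with high probability. A random combination of $O(\log)$ many out of $2k$ fixed vectors does so, and each form then becomes a few table lookups.

\paragraph{Removing $k$ from the space.}
The dual of the packing problem minimizes over pairs of subspaces. After $f$ updates, the optimal subspaces are spanned by their intersections with all but $f$ of the $k$ parts of the old solution. For $k\ge2f$, we may therefore choose a random part as a basis and consider only coordinate subspaces. The problem becomes a flow problem, in which an update calls for at most $f$ augmenting paths. Its network is dense, but the dense vectors are images of the sparse columns under one fixed change of basis. We encode the residual network in a matrix of order $O(fr)$ and absorb the change of basis into the table.

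\paragraph{Global min-cut.}
If few deleted edges cross the new minimum cut, then a random arborescence of a packing crosses it once, and flow oracles on the pieces of a centroid decomposition find it. If many cross it, then sampling the deleted edges finds a vertex behind it.

\subsection{Related Works}

\noindent\emph{Algebraic oracles.} Low-rank updates of a stored inverse were used for reachability by Sankowski~\cite{San04} and in~\cite{BS19}. Our treatment of singular matrices follows the matching sketch of Assadi, Khanna, Li, and Tannen~\cite{AKLT15}. Akmal and Jin~\cite{AJ23} compute bounded flows with matrices of order $kn$. Sparse substitutes for dense random maps appear in~\cite{CLL11,CKL13}. From~\cite{CKS26} we take the matroid formulations, the rerouting of flows, and the use of an optimal augmentation to handle insertions in cut problems.

\medskip\noindent\emph{Sampling from a packing.} Karger~\cite{Kar00} found minimum cuts by sampling a tree from a packing. Cen et al.~\cite{CLN21} did so with arborescences and a centroid decomposition, and Theorem~\ref{thm:global} uses their argument. Fleischmann, Li, Saranurak, and Wang~\cite{FLSW26} use a flow network on the fundamental cycles of an arborescence. The network behind Section~\ref{sec:large} is its analogue for two matroids.

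\medskip\noindent\emph{Combinatorial oracles.} Baswana, Bhanja, and Pandey~\cite{BBP22} handle two failures for $(s,t)$-min-cut. Ahi et al.~\cite{ACP26} treat bounded flow values under edge failures in almost linear space, with exponential dependence on the parameters. Anand, Saranurak, and Wang~\cite{ASW26} do the same for strong connectivity, also by placing flow oracles on contracted pieces. These two results are incomparable with ours.

\subsection{Organization}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:packing} gives the matroid oracles. Sections~\ref{sec:flows} and~\ref{sec:trees} contain the applications, and Section~\ref{sec:lb} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

An \emph{instance} is a set $E$ of $m$ elements. Each element $e$ carries a pair $(a_e,b_e)$ of vectors in $\F^r$ with $O(1)$ nonzero entries, its columns in $M_1$ and $M_2$. An update $U=(I,F)$ inserts the elements of $I$, given by their vectors, and deletes the elements of $F$, given by name. We write $\one_i$ for a unit vector, $\Id$ for an identity matrix, and $[\,\cdot\,]$ for the indicator of a condition.

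Let $N$ bound all numerical parameters of the input. The notation $\Ot$ hides powers of $\log N$. ``With high probability'' means $1-N^{-C}$ for each fixed query, where $C$ is any desired constant. As in~\cite{CKS26}, $\F$ is a finite field whose elements fit in $O(\log N)$ bits. Passing to an extension, we take $|\F|$ to be a large polynomial in $N$. All our oracles are built in time polynomial in $N$.

\paragraph{Matroid Terminology}
The independent sets of $M^{\vee k}$ are the unions of $k$ independent sets of $M$. Thus $\nu_k$ is the largest size of a common independent set of $M_1^{\vee k}$ and $M_2^{\vee k}$. Such a set and its two partitions can be found in polynomial time. This fact and the next lemma come from the matroid union and intersection theorems; see~\cite[Chapters 41, 42]{Sch03}.

\begin{lemma}\label{lem:dual}
(a) A set $S$ is independent in $M^{\vee k}$ if and only if $|T|\le k\rank_M(T)$ for all $T\subseteq S$.

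(b) $\nu_k(E)$ is the minimum, over subspaces $V_1,V_2\subseteq\F^r$, of
\[
\phi_E(V_1,V_2)=k\dim V_1+k\dim V_2+\bigl|\{e\in E: a_e\notin V_1,\ b_e\notin V_2\}\bigr|.
\]
For arbitrary matroids the same holds with flats in place of subspaces.
\end{lemma}

\begin{lemma}[\cite{NSV94}]\label{lem:nsv}
If each $p_e$ is a vector of $k$ new indeterminates, then the vectors $a_e\otimes p_e$ represent $M_1^{\vee k}$ over the field of rational functions.
\end{lemma}

\paragraph{Algebraic Primitives}
Fix an $n\times n$ matrix $L$ and two lists of $D$ vectors in $\F^n$, called the left and right \emph{ports}. A \emph{term} is a matrix $uv^T$, where $u$ is given as a linear combination of $\Ot(1)$ left ports and $v$ as one of $\Ot(1)$ right ports.

\begin{lemma}\label{lem:rank}
In $\Ot((n+D)^\omega)$ time one can build a structure of $O(D^2)$ words that does each of the following in $\Ot(t^\omega)$ time, with high probability.
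\begin{enumerate}
\item[(a)] Given $t$ terms, it returns the rank of $L$ plus their sum.
\item[(b)] Given $t$ common terms, and groups containing $\Ot(t)$ further terms in total, it returns for each group the rank of $L$ plus the common terms plus that group.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose invertible $X,X'$ with $XLX'=\mathrm{diag}(\Id_\rho,0)$. Let the columns of $P$ and $Q$ be the left and right factors of $t$ terms. Split $XP$ into its first $\rho$ rows $P_1$ and the remaining rows $P_2$. Split $X'^TQ$ in the same way into $Q_1,Q_2$. Let $\Sigma$ be a diagonal $0/1$ matrix. Eliminating in $\left(\begin{smallmatrix}L&P\Sigma\\-Q^T&\Id_t\end{smallmatrix}\right)$, once with $\Id_t$ and once with $\Id_\rho$, gives
\[
\rank(L+P\Sigma Q^T)+t=\rho+\rank\Lambda(\Sigma),\qquad
\Lambda(\Sigma)=\begin{pmatrix}0&P_2\Sigma\\-Q_2^T&\Id_t+Q_1^TP_1\Sigma\end{pmatrix}.
\]
Fix a uniformly random matrix with $D$ rows, and let $\Gamma$ consist of its first $\min(t,D)$ rows. Since $\rank P_2\le\min(t,D)$, with high probability $\Gamma P_2$ has the same row space as $P_2$. The same holds for $Q_2$. So we may replace $P_2,Q_2$ by $\Gamma P_2,\Gamma Q_2$, after which $\Lambda$ has order at most $2t$.

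Each entry of $\Gamma P_2$, $\Gamma Q_2$, and $Q_1^TP_1$ is a linear or bilinear function of the factors. We store the $O(D^2)$ values of these functions on the ports. An entry then costs $\Ot(1)$ time, and $\Sigma=\Id$ gives (a).

For (b), put all the terms into $P,Q$, and let $\Sigma$ select the common ones. Selecting one more term adds a known vector to one column of $\Lambda(\Sigma)$. Build the structure of (a) for $\Lambda(\Sigma)$, with these vectors and the unit vectors as ports. This takes $\Ot(t^\omega)$ time, and so do all the group queries together.
\end{proof}

\section{Matroid Packing and Matroid Covering}\label{sec:packing}

\subsection{Query Time Independent of $k$}

Fix vectors $g_1,\dots,g_{2k}\in\F^k$ of which any $k$ are independent, such as the columns of a Vandermonde matrix. Let $\ell=\Theta(\log N)$. A \emph{thin vector} is a sum $\sum_{i=1}^{\ell}\xi_ig_{j_i}$, where all $\xi_i\in\F$ and $j_i\in\{1,\dots,2k\}$ are independent and uniform.

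\begin{lemma}\label{lem:thin}
Suppose the variables of a nonzero polynomial are divided into $b$ blocks, and it has total degree at most one in each block. Replace the blocks by independent thin vectors of the matching dimensions. The result is nonzero with probability at least $1-b(2^{-\ell}+1/|\F|)$.
\end{lemma}

\begin{proof}
Substitute one block $p$ at a time. View the current nonzero polynomial as a polynomial in the later blocks, and pick a nonzero coefficient. It has the form $\lambda(p)+\lambda_0$ with $\lambda$ linear. If $\lambda=0$, it stays nonzero. Otherwise $\lambda$ vanishes on fewer than half of the $g_j$. So with probability at least $1-2^{-\ell}$, some $\lambda(g_{j_i})$ is nonzero, and then $\lambda(p)$ is uniform in $\F$. A union bound over the blocks finishes the proof.
\end{proof}

\begin{theorem}\label{thm:small}
In $\Ot(m+(kr)^\omega)$ time one can build an oracle of size $\Ot(m+k^2r^2)$ that returns $\nu_k(E+U)$ in $\Ot(|U|^\omega)$ time. It also answers groups of queries as in Lemma~\ref{lem:rank}(b). If only $m'$ elements can be deleted, and the vectors of all updated elements are supported on $q$ prescribed coordinates, the size is $\Ot(m'+k^2q^2)$.
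\end{theorem}

\begin{proof}
With blocks $p_e,p'_e$ of $k$ indeterminates each, let
\begin{equation}\label{eq:L}
L(E)=\sum_{e\in E}(a_e\otimes p_e)(b_e\otimes p'_e)^T .
\end{equation}
By Cauchy--Binet, a $j\times j$ minor of $L(E)$ is a sum over the sets $S$ of $j$ elements. The summand for $S$ is a minor of $(a_e\otimes p_e)_{e\in S}$ times a minor of $(b_e\otimes p'_e)_{e\in S}$. It is homogeneous of degree one in each block belonging to $S$ and involves no other block. Hence different summands cannot cancel, and $\rank L(E)=\nu_k(E)$ by Lemma~\ref{lem:nsv}. By Lemma~\ref{lem:thin}, substituting thin vectors preserves this rank with high probability. The same applies to $E+U$.

Take the vectors $\one_i\otimes g_j$ as left and right ports, where $i$ runs over the $q$ prescribed coordinates (by default, all $r$). The summand of an updated element is then a term, so Lemma~\ref{lem:rank} applies with $D=2kq$. For each deletable element we store its columns and the $O(\ell)$ numbers describing its thin vectors. Inserted elements draw their thin vectors at query time.

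To form $L(E)$, add up the summands in the coordinates $\one_i\otimes g_j$, at cost $\Ot(1)$ each. Then convert to standard coordinates with two matrix products.
\end{proof}

\subsection{Space Independent of $k$}\label{sec:large}

Throughout this subsection, $k\ge2f$.

\paragraph{Restricting the Dual}
Compute a set $S$ of size $\nu_k(E)$, with partitions $S_1,\dots,S_k$ into independent sets of $M_1$ and $S'_1,\dots,S'_k$ into independent sets of $M_2$. Choose $i$ uniformly from $\{1,\dots,k\}$. Extend $\{a_e:e\in S_i\}$ to a basis $\X$ of $\F^r$, and $\{b_e:e\in S'_i\}$ to a basis $\Y$. We treat $\X$ and $\Y$ as disjoint index sets.

For any element $e$, present or inserted, let $\alpha_e\in\F^\X$ and $\beta_e\in\F^\Y$ be the coordinate vectors of $a_e$ and $b_e$. Let $A_e$ and $B_e$ be their supports. For an instance $E'$ and sets $X\subseteq\X$, $Y\subseteq\Y$, put
\[
\psi_{E'}(X,Y)=k|X|+k|Y|+\bigl|\{e\in E':A_e\not\subseteq X,\ B_e\not\subseteq Y\}\bigr|,
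\qquad \tau(E')=\min_{X,Y}\psi_{E'}(X,Y).
\]
Thus $\psi_{E'}$ is the restriction of $\phi_{E'}$ to coordinate subspaces.

\begin{lemma}\label{lem:base}
Let $|U|\le f$. Then $\tau(E+U)\ge\nu_k(E+U)$ always, and equality holds with probability at least $1-f/k$.
\end{lemma}

\begin{proof}
The inequality follows from Lemma~\ref{lem:dual}(b). Let $(V_1,V_2)$ minimize $\phi_{E+U}$. Counting only the elements of $S\setminus F$,
\[
|S|+|I|\ \ge\ \phi_{E+U}(V_1,V_2)\ \ge\ k\dim V_1+k\dim V_2+|S|-|F|-|\{e\in S:a_e\in V_1\}|-|\{e\in S:b_e\in V_2\}|.
\]
Rearranging gives
\[
\sum_{j=1}^k\Bigl(\dim V_1-|\{e\in S_j:a_e\in V_1\}|+\dim V_2-|\{e\in S'_j:b_e\in V_2\}|\Bigr)\le f.
\]
Both differences in each summand are nonnegative integers, so at most $f$ summands are nonzero. If the $i$-th is zero, then $V_1$ is spanned by a subset of $\X$ and $V_2$ by a subset of $\Y$. In that case equality holds.
\end{proof}

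\paragraph{The Residual Matrix}
An \emph{assignment} $h$ chooses some elements and gives each chosen $e$ a pair $x_e\in A_e$, $y_e\in B_e$. Each $w\in\X\cup\Y$ may be used at most $k$ times. We write $|h|$ for the number of assigned elements and $d(w)$ for the number of uses of $w$. We say that $w$ has $k-d(w)$ \emph{free units}.

Assignments are the integral flows in the network $s\to\X\to E'\to\Y\to t$, where nodes of $\X\cup\Y$ have capacity $k$, elements have capacity one, and $e$ is adjacent to $A_e$ and $B_e$. By max-flow min-cut, the largest assignment has size $\tau(E')$.

We now define a matrix $R(E',h)$. Its rows are indexed by $(\X\cup\Y\cup\{s\})\times\{1,\dots,f\}$ and its columns by $(\X\cup\Y\cup\{t\})\times\{1,\dots,f\}$. Let $J=\sum_{w\in\X\cup\Y}\one_w\one_w^T$. Then $R(E',h)$ is $J\otimes\Id_f$ plus the following contributions:
\[
\begin{array}{ll}
(\one_s\otimes p_1)(\one_x\otimes p_2)^T&\text{for each free unit at }x\in\X,\\[2pt]
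(\one_y\otimes p_1)(\one_t\otimes p_2)^T&\text{for each free unit at }y\in\Y,\\[2pt]
(\alpha_e\otimes p_1)(\beta_e\otimes p_2)^T&\text{for each unassigned }e,\\[2pt]
(\alpha_e\otimes p_1)(\one_{x_e}\otimes p_2)^T+(\one_{y_e}\otimes p_3)(z\,\one_{x_e}\otimes p_2+\beta_e\otimes p_4)^T&\text{for each assigned }e.
\end{array}
\]
Every contribution has its own blocks $p_j$ of $f$ indeterminates, and its own single indeterminate $z$. The last line lets an assigned element move its left end, move its right end, or leave the assignment.

When the other blocks are fixed, any one block enters $R$ linearly, through one factor of a rank-one matrix. Hence every minor of $R$ has degree at most one in each block.

\begin{lemma}\label{lem:residual}
If $\tau(E')-|h|\le f$, then $\rank R(E',h)=2rf+\tau(E')-|h|$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix $X,Y$. Keep the rows over $\{s\}\cup(\X\setminus X)\cup Y$ and the columns over $\{t\}\cup X\cup(\Y\setminus Y)$. This discards $2rf$ rows and columns in total, and $J\otimes\Id_f$ vanishes on what remains.

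Let $c_e=[A_e\not\subseteq X\text{ and }B_e\not\subseteq Y]$. In the remaining submatrix, the free units contribute rank at most $\sum_{w\in X\cup Y}(k-d(w))$. An unassigned element contributes at most $c_e$. An assigned element contributes at most $[x_e\in X]+[y_e\in Y]+c_e-1$, as the four cases show.
\begin{itemize}
\item If $x_e\notin X$ and $y_e\notin Y$, both of its summands vanish, and $c_e=1$.
\item If $x_e\in X$ and $y_e\notin Y$, the second summand vanishes and $B_e\not\subseteq Y$. The first summand also vanishes unless $A_e\not\subseteq X$, that is, unless $c_e=1$.
\item If $x_e\notin X$ and $y_e\in Y$, only $(\one_{y_e}\otimes p_3)(\beta_e\otimes p_4)^T$ remains, and $A_e\not\subseteq X$. This vanishes unless $c_e=1$.
\item If $x_e\in X$ and $y_e\in Y$, the rank is at most two. If $c_e=0$, then $\alpha_e$ or $\beta_e$ vanishes, and the rank is at most one.
\end{itemize}
These bounds add up to $\psi_{E'}(X,Y)-|h|$. Minimizing over $X,Y$ gives the upper bound.

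\smallskip
\emph{Lower bound.} Let $h^*$ be a largest assignment, with pairs $(x_e^*,y_e^*)$ and loads $d^*$. Put $g=|h^*|-|h|\le f$. Form a digraph with the following arcs, each labelled by a pair $(u,v)$ of vectors.
\begin{itemize}
\item If only $h^*$ assigns $e$, add $x_e^*\to y_e^*$ with label $(\alpha_e,\beta_e)$.
\item If only $h$ assigns $e$, add $y_e\to x_e$ with label $(\one_{y_e},\one_{x_e})$.
\item If both assign $e$, add $x_e^*\to x_e$ with label $(\alpha_e,\one_{x_e})$, and $y_e\to y_e^*$ with label $(\one_{y_e},\beta_e)$.
\item For $x\in\X$, add $d^*(x)-d(x)$ arcs $s\to x$ with label $(\one_s,\one_x)$. For $y\in\Y$, add $d^*(y)-d(y)$ arcs $y\to t$ with label $(\one_y,\one_t)$. If a count is negative, add the corresponding number of unlabelled arcs in the opposite direction.
\end{itemize}
Every node of $\X\cup\Y$ is balanced, and $s$ has net out-degree $g$. So there are $g$ arc-disjoint simple $s$--$t$ paths. They use only labelled arcs.

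Each labelled arc can be switched on in any colour $j\in\{1,\dots,f\}$, independently of the other arcs, so that it contributes $uv^T\otimes\one_j\one_j^T$ to $R$. To do so, set its two blocks to $\one_j$. For the second kind of arc, these are $p_3,p_2$, with $z=1$. For the third kind, they are $p_1,p_2$ or $p_3,p_4$, with $z=0$. Arcs of the fourth kind use distinct free units. All other variables are set to zero.

Write $\langle v,u\rangle$ for the inner product over $\X\cup\Y$. Consecutive arcs of a path, labelled $(u,v)$ and $(u',v')$, satisfy $\langle v,u'\rangle\ne0$. Indeed, at a node $x\in\X$ we have $v=\one_x$ and $u'=\alpha_e$ with $x\in A_e$, and the situation at $\Y$ is symmetric.

From the $j$-th path, take a shortest subsequence $(u_1,v_1),\dots,(u_b,v_b)$ that contains the first and last arcs and has $\langle v_i,u_{i+1}\rangle\ne0$ for all $i<b$. Then $\langle v_{i'},u_i\rangle=0$ whenever $i'<i-1$. Switch these arcs on in colour $j$. The matrix $R$ becomes a direct sum of $f-g$ copies of $J$, each of rank $2r$, and $g$ matrices of the form $J+\sum_iu_iv_i^T$. It remains to show that the latter, which have order $2r+1$, are nonsingular.

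Suppose $w^T(J+\sum_iu_iv_i^T)=0$, and put $\gamma_i=w^Tu_i$. Column $t$ gives $\gamma_b=0$. The other columns give $w=-\sum_i\gamma_iv_i$ on $\X\cup\Y$. Hence, for $i\ge2$,
\[
\gamma_i=-\gamma_{i-1}\langle v_{i-1},u_i\rangle-\sum_{i'\ge i}\gamma_{i'}\langle v_{i'},u_i\rangle .
\]
By downward induction, all $\gamma_i$ are zero. So $w$ vanishes on $\X\cup\Y$, and $w_s=\gamma_1=0$.
\end{proof}

\paragraph{Oracle Construction}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k<2f$, use Theorem~\ref{thm:small}. For $k\ge2f$, choose $\X,\Y$ as above and compute a largest assignment $h$ for $E$. Substitute thin vectors into $R(E,h)$.

Let $g_1,\dots,g_{2f}\in\F^f$ be the vectors from which thin vectors are drawn. The left ports are the products $u\otimes g_j$, where $u$ is one of the following: $\one_s$; a vector $\one_y$ with $y\in\Y$; or the coordinate vector in the basis $\X$ of a standard unit vector of $\F^r$. The right ports are defined symmetrically, using $t$, $\X$, and the basis $\Y$. There are $O(fr)$ ports. Since $a_e$ and $b_e$ are sparse, every contribution to $R$ is a sum of at most two terms, even though $\alpha_e$ and $\beta_e$ may be dense. Apply Lemma~\ref{lem:rank}. We also store $|h|$ and, for each element, its columns, its assigned pair, and its random choices. The size is $\Ot(m+f^2r^2)$.

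Given $U$, let $h'$ be $h$ with the deleted elements removed. Then
\[
\tau(E+U)-|h'|\le(\tau(E)+|I|)-(\tau(E)-|F|)\le f.
\]
To pass from $R(E,h)$ to $R(E+U,h')$, add the contributions of the inserted elements and subtract those of the deleted elements. For each deleted element that was assigned, also add two free units. This takes at most $4f$ terms. By Lemmas~\ref{lem:residual} and~\ref{lem:thin}, the new rank gives $\tau(E+U)$ with high probability, in $\Ot(f^\omega)$ time.

Keep $O(\log N)$ independent copies and return the smallest answer. By Lemma~\ref{lem:base}, this is $\nu_k(E+U)$ with high probability.
\end{proof}

\begin{corollary}\label{cor:general}
Let $M_1,M_2$ be arbitrary matroids on a universe of $\sigma$ elements, given by independence oracles, and let $k\ge2f$. For any subset $E$ there is an oracle of size $\Ot(\sigma^2)$ that returns $\nu_k(E+U)$ in $\Ot(f^\omega)$ time, for any $f$ updates within the universe.
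\end{corollary}

\begin{proof}
Let $\X\supseteq S_i$ and $\Y\supseteq S'_i$ be bases of $M_1$ and $M_2$. Let $A_e$ and $B_e$ be their minimal subsets spanning $e$, and let $\alpha_e,\beta_e$ be the indicator vectors of these sets. Lemma~\ref{lem:base} holds with flats in place of subspaces. Lemma~\ref{lem:residual} uses only the supports of $\alpha_e,\beta_e$, and holds with $|\X|+|\Y|$ in place of $2r$. Each element can cause $O(1)$ terms in a query. Draw all of these in advance, and use their $O(\sigma)$ factors as the ports.
\end{proof}

\subsection{Weighted Packing}

The determinant that encodes weighted packings has degree $\Theta(Wkr)$. The next lemma will show that precision $O(Wr)$ is enough.

\begin{lemma}\label{lem:short}
Let the weights lie in $[0,2W]$, and suppose a $k$-packing exists. If $S$ is a common independent set of $M_1^{\vee k},M_2^{\vee k}$ of size $kr-1$, then some $k$-packing has weight at most that of $S$ plus $\Delta:=2W(r+1)$.
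\end{lemma}

\begin{proof}
Take a shortest augmenting path $y_0,x_1,y_1,\dots,x_j,y_j$ in the exchange graph of $S$~\cite[Section 41.2]{Sch03}, with $x_i\in S$ and $y_i\notin S$. Exchanging along it yields a $k$-packing and adds $j+1$ elements. So it suffices to prove $j\le r$.

For $i<j$, let $T_i+y_i$ be the circuit of $M_2^{\vee k}$ in $S+y_i$. Then $x_{i+1}\in T_i$. As the path is shortest, $x_{i+1}\notin T_0\cup\dots\cup T_{i-1}$. By Lemma~\ref{lem:dual}(a), each $T_i$ is \emph{tight}, meaning $|T_i|=k\rank_{M_2}(T_i)$. By submodularity, unions of tight subsets of $S$ are tight. The sizes of the sets $T_0\cup\dots\cup T_i$ are therefore strictly increasing positive multiples of $k$, all below $kr$.
\end{proof}

\begin{theorem}\label{thm:weighted}
For integer weights in $[-W,W]$, there is an oracle of size $\Ot(m+Wk^2r^3)$ that returns the minimum weight of a $k$-packing in $E+U$ in $\Ot(Wrf^\omega)$ time.
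\end{theorem}

\begin{proof}
All packings have the same size, so we may shift the weights into $[0,2W]$. Theorem~\ref{thm:small} decides whether $E+U$ has a packing; assume that it does. Then $\nu_k(E)\ge kr-f$. By adding at most $f$ elements of the form $(\one_i,\one_j)$ and deleting them in every query, we may assume that $E$ also has a packing.

In~\eqref{eq:L}, multiply the summand of $e$ by $\zeta^{\mathrm{wt}(e)}$, where $\zeta$ is an indeterminate, and substitute thin vectors. Let $L$ and $L'$ be the resulting matrices for $E$ and $E+U$. The \emph{order} of a Laurent series in $\zeta$ is its least exponent. By Cauchy--Binet and Lemma~\ref{lem:thin}, with high probability the orders of $\det L$ and $\det L'$ are the two optimal weights. A minor of size $kr-1$ has order at least the least weight of a common independent set of that size. By Cramer's rule and Lemma~\ref{lem:short}, all entries of $L^{-1}$ and $L'^{-1}$ have order at least $-\Delta$.

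Store the order of $\det L$. For each pair of ports $u,v$, store the coefficients of $v^TL^{-1}u$ with exponents in $[-\Delta,\Delta]$. Write $L'=L+PQ^T$, where $P,Q$ have $O(f)$ columns and polynomial entries, and set $Z=\Id+Q^TL^{-1}P$. Then
\[
\det L'=\det L\cdot\det Z,\qquad Z^{-1}=\Id-Q^TL'^{-1}P.
\]
The table yields a matrix $\widetilde Z$ such that the entries of $\widetilde Z-Z$ have order greater than $\Delta$. So $Z^{-1}\widetilde Z\equiv\Id\pmod\zeta$, and $\det\widetilde Z$ has the same order as $\det Z$. Finally, $\zeta^\Delta\widetilde Z$ is a polynomial matrix of degree $O(\Delta)$, whose determinant can be computed in $\Ot(\Delta f^\omega)$ time~\cite{LNZ17}.
\end{proof}

\section{Max-Flows, Min-Cuts, and Global Min-Cut}\label{sec:flows}

In this section $G=(V,E)$ is a digraph on $n$ vertices with unit capacities, and $\lambda_G(s,t)$ is its max-flow value. Parallel edges are allowed. They are interchangeable, so at most $f$ copies of each edge need to be deletable. We write $d^+(X)$ and $d^-(X)$ for the numbers of edges leaving and entering $X$.

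\subsection{Bounded Flow and Exact $(s,t)$-Max-Flow}

The following encoding is a variant of the one in~\cite[Section 4.1]{CKS26}.

\begin{lemma}\label{lem:flow}
Add $k$ loops at each vertex other than $s,t$. Give an edge $(u,v)$ the vectors $a=\one_u\in\F^{V-t}$ and $b=\one_v\in\F^{V-s}$, where a missing coordinate gives the zero vector. Then $\nu_k=k(n-2)+\min(k,\lambda_G(s,t))$.
\end{lemma}

\begin{proof}
Take $\min(k,\lambda_G(s,t))$ edge-disjoint simple paths, and add loops until each inner vertex has in-degree and out-degree $k$. This proves the lower bound. Clearly $\nu_k\le k(n-1)$. For an $(s,t)$-cut $X$, let $V_1$ be spanned by the coordinates outside $X$ and $V_2$ by those inside $X$. Then $\phi(V_1,V_2)=k(n-2)+d^+(X)$.
\end{proof}

\begin{corollary}\label{cor:allpairs}
For a simple digraph, there is an oracle of size $\Ot(k^2n^2)$ that, given $s,t$ and $U$, returns $\min(k,\lambda_{G+U}(s,t))$ in $\Ot((f+k)^\omega)$ time.
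\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:small} with a new source $s^*$ and a new sink $t^*$. A query also inserts $k$ copies each of $(s^*,s)$ and $(t,t^*)$.
\end{proof}

\begin{theorem}\label{thm:flow}
Fix $s,t$ and a set $V_Q$ of $q$ vertices that contains the ends of all updated edges. There is an oracle of size $\Ot(f^2q^2)$ that, for $|U|\le f$, returns $\lambda_{G+U}(s,t)$ in $\Ot(|U|^\omega)$ time. For $V_Q=V$, it also returns the min-cut nearest to $s$ in $\Ot(f^{\omega-1}(n+f))$ time.
\end{theorem}

\begin{proof}
Let $h$ be a maximum flow, of value $\lambda$, and let $G_h$ be obtained by reversing its edges. Every $(s,t)$-cut $X$ has $d_G^+(X)=\lambda+d^+_{G_h}(X)$. Let $F_h$ be the set of deleted edges that carry flow. Form $G'$ from $G_h$ as follows. Insert $I$ and delete $F\setminus F_h$. For each $(x,y)\in F_h$, delete $(y,x)$ and insert $(s,x)$ and $(y,t)$. The identity
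\[
-[x\in X,\,y\notin X]=-[y\in X,\,x\notin X]+[x\notin X]+[y\in X]-1
\]
gives $d^+_{G+U}(X)=\lambda-|F_h|+d^+_{G'}(X)$. Hence $\lambda_{G+U}(s,t)=\lambda-|F_h|+\lambda_{G'}(s,t)$, and $\lambda_{G'}(s,t)\le|I|+|F_h|\le f$. Apply Lemma~\ref{lem:flow} and Theorem~\ref{thm:small} to $G_h$, with $k=f$ and the coordinates $V_Q\cup\{s,t\}$. There are at most $fq^2$ deletable edges.

A vertex $w$ lies on the source side of the nearest min-cut exactly when inserting $(w,t)$ raises the flow value. Build the oracle for $f+1$ updates, and test $f$ vertices at a time by Lemma~\ref{lem:rank}(b).
\end{proof}

\begin{corollary}\label{cor:cost}
For a simple digraph with integer costs in $[-W,W]$, there is an oracle of size $\Ot(Wf^2n^3)$ that returns the minimum cost of a maximum $(s,t)$-flow in $G+U$ in $\Ot(Wnf^\omega)$ time.
\end{corollary}

\begin{proof}
Let $h$ be a min-cost maximum flow. With the costs of reversed edges negated, $G_h$ has no negative cycle. Apply Lemma~\ref{lem:flow} and Theorem~\ref{thm:weighted} to $G_h$, with $k=3f$, a new source $s^*$, and a new sink $t^*$.

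Given $U$, first compute the change $\delta$ in the flow value. Update $G_h$ as above, but insert $(s^*,x),(y,t^*)$ in place of $(s,x),(y,t)$. Insert $|\delta|$ copies each of $(s^*,s),(t,t^*)$ if $\delta\ge0$, and of $(s^*,t),(s,t^*)$ otherwise. Then insert copies of $(s^*,t^*)$ until $s^*$ has out-degree $k$. All these auxiliary edges, and the loops, have cost zero.

The maximum flows of $G+U$ correspond to the flows that saturate all edges at $s^*$ and $t^*$. The costs differ by the known amount $\mathrm{cost}(h)-\mathrm{cost}(F_h)$. Such a flow extends by loops to a $k$-packing exactly when at most $k$ units pass through each vertex, and every packing arises in this way. Some optimal flow meets this condition. Indeed, decompose one into simple cycles and simple paths, of which at most $2f$ paths meet $V$. Cycles without an edge of $I$ have nonnegative cost and can be dropped, which leaves at most $f$ cycles.
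\end{proof}

\subsection{$s$-Min-Cut and Global Min-Cut}

Let $\mu(G)=\min\{d^-(X):\emptyset\ne X\subseteq V-s\}$ be the $s$-min-cut value. By Edmonds' theorem~\cite{Edm73}, $G$ has $\mu(G)$ edge-disjoint spanning arborescences rooted at $s$, and they can be found in polynomial time. The global min-cut value is the smaller of the $s$-min-cut values of $G$ and its reverse.

\begin{theorem}\label{thm:global}
There is an oracle of size $\Ot(f^2n^2)$ that returns the $s$-min-cut value and the global min-cut value of $G+U$ in $\Ot(f^\omega)$ time.
\end{theorem}

\begin{proof}
It suffices to compute $\mu(G+U)$. Following~\cite{CKS26}, find in polynomial time~\cite{Fra90} a set $I^*$ of $f$ new edges that maximizes $\mu(G+I^*)$. Put $H=G+I^*$ and $k=\mu(H)$, so that $k\ge1$ or all answers are zero. Then $\mu(G+U)\le k$. The graph $G+U$ arises from $H$ by inserting $I$ and deleting $F^*=F\cup I^*$, where $|F^*|\le2f$.

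\emph{Preprocessing.} Sample $O(\log N)$ arborescences from a packing of $k$ arborescences in $H$. For each sampled $T$, decompose the components of $T-s$ as follows. In each piece $C$, choose a centroid $y_C$, and recurse on the components of $C-y_C$. Every vertex lies in $\Ot(1)$ pieces overall. Every set $X$ that is connected in $T-s$ satisfies $y_C\in X\subseteq C$ for some piece $C$.

For each piece, contract $V\setminus C$ into the source of $H$. Build the oracle of Theorem~\ref{thm:flow} on this graph, with sink $y_C$, for $3f$ updates. It reports the least in-degree of a set $X$ with $y_C\in X\subseteq C$. Only updates whose head lies in $C$ affect it. The total size is $\sum_C\Ot(f^2|C|^2)=\Ot(f^2n^2)$.

If $k<4f$, also build the oracle of Theorem~\ref{thm:small} for $k$-bounded flow in $H$ from $s$ to a new sink $t^*$. Its size is $\Ot(f^2n^2)$.

\emph{Query.} Return the minimum of $k$ and the values found in two steps.
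\begin{enumerate}
\item Query each piece that contains the head of an updated edge. If piece $C$ receives $f_C$ updates, then $\sum_Cf_C=\Ot(f)$. The time is therefore $\sum_C\Ot(f_C^\omega)=\Ot(f^\omega)$.
\item If $k<4f$, sample $O((f/k)\log N)$ edges of $F^*$. For each sampled head $y\ne s$, compute $\min(k,\lambda_{G+U}(s,y))$ by inserting $k$ copies of $(y,t^*)$. These groups contain $\Ot(f)$ terms in total, so Lemma~\ref{lem:rank}(b) handles them in $\Ot(f^\omega)$ time.
\end{enumerate}

\emph{Correctness.} Every value considered is at least $\mu(G+U)$, so we may assume $\mu(G+U)<k$. Let $X$ attain this minimum, and let $d$ edges of $F^*$ enter $X$. Then $k\le d_H^-(X)<k+d$, and in particular $d\ge1$.

Suppose $d\le k/2$. Each of the $k$ arborescences enters $X$, so more than half of them enter it exactly once. With high probability we sampled such a $T$. Then $X$ is connected in $T-s$, and $y_C\in X\subseteq C$ for some piece $C$. Since $d\ge1$, this piece is queried in Step 1.

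Suppose $d>k/2$. Then $k<4f$, and a random edge of $F^*$ enters $X$ with probability at least $k/(4f)$. With high probability Step 2 tests some $y\in X$.
\end{proof}

\section{Arborescences, Spanning Trees, Arboricity, and $\alpha$-Factors}\label{sec:trees}

Graphs in this section are simple.

\begin{corollary}\label{cor:trees}
With $\Ot(\kappa^2n^2)$ space and $\Ot(f^\omega)$ query time, one can decide whether $G+U$ has $k$ edge-disjoint spanning trees, has $k$ edge-disjoint arborescences with a fixed root, or splits into $k$ forests. With $\Ot(f^3n^2)$ space and the same query time, one can report its arboricity and its spanning-tree packing number.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}. For trees and forests, use two copies of the graphic matroid. For arborescences, use the graphic matroid and the in-degree partition matroid; by Edmonds' theorem, their $k$-packings are the unions of $k$ disjoint arborescences (see~\cite[Section 5.1]{CKS26}). An update of size $f$ changes the arboricity and the packing number by at most $f$. So a binary search over $2f+1$ oracles finds each of them.
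\end{proof}

An \emph{$\alpha$-factor} is a subgraph in which each vertex $v$ has degree $\alpha(v)$.

\begin{corollary}\label{cor:factor}
If $G$ has an $\alpha$-factor, an oracle of size $\Ot(f^2n^2)$ decides in $\Ot(f^\omega)$ time whether $G+U$ has one.
\end{corollary}

\begin{proof}
We use the reduction of~\cite[Section 7.2.2]{CKS26}. It gives a multigraph $H$ with $4n$ vertices, $O(n^2+fn)$ edges, and demands $\beta\le2f$. It translates $U$ into $O(f)$ updates $U_H$ such that $G+U$ has an $\alpha$-factor if and only if $H+U_H$ has a $\beta$-factor.

Give each vertex $v$ of $H$ its own $\beta(v)$ coordinates. For an edge $e=uv$, let $p_e$ and $p'_e$ be vectors of indeterminates on the coordinates of $u$ and of $v$. The Pfaffian of $\sum_e(p_ep_e'^T-p'_ep_e^T)$ is a signed sum, over sets of $\frac12\sum_v\beta(v)$ edges, of the determinant of their vectors. Exactly the $\beta$-factors contribute, and they do not cancel. The Pfaffian has degree at most one in each block, so Lemma~\ref{lem:thin} applies. Now use Lemma~\ref{lem:rank}, with $2\beta(v)$ ports at each vertex $v$ and two terms per update.
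\end{proof}

\section{Lower Bounds}\label{sec:lb}

Both bounds hold for any query time and for error probability $1/3$. They use the fact that a randomized encoding from which any chosen one of $b$ arbitrary bits can be recovered needs $\Omega(b)$ bits~\cite{KNR99}.

\begin{theorem}[Flows]\label{thm:lbflow}
Let $8\le f\le q\le n/f$. An oracle for $(s,t)$-max-flow in simple $n$-vertex digraphs, supporting $f$ insertions among $q$ prescribed vertices, needs $\Omega(f^2q^2)$ bits.
\end{theorem}

\begin{proof}
Put $k=\lfloor f/8\rfloor$ and $p=\lfloor q/8\rfloor$. Let $a,b$ range over $\{1,\dots,p\}$ and $i,j$ over $\{1,\dots,k\}$. The prescribed vertices are $s,t,u_a,v_b,s_i,t_i,z_i,z'_j$, at most $q$ in all. The other vertices are $x_{a,i}$ and $y_{b,j}$, so there are at most $n$ vertices in total. The fixed edges are
\[
s\to s_i,\qquad u_a\to x_{a,i}\to z_i,\qquad z'_j\to y_{b,j}\to v_b,\qquad t_i\to t.
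\]
The $p^2k^2$ possible edges $x_{a,i}\to y_{b,j}$ are chosen arbitrarily.

To test one such edge, insert $s_{i'}\to u_a$ and $v_b\to t_{i'}$ for all $i'$. Also insert $z_{i'}\to t$ for $i'\ne i$, and $s\to z'_{j'}$ for $j'\ne j$. These are $4k-2\le f$ insertions.

If the edge is present, there are $2k-1$ edge-disjoint paths: one through each $z_{i'}$ with $i'\ne i$, one through each $z'_{j'}$ with $j'\ne j$, and one through the tested edge. If it is absent, the $2k-2$ edges $u_a\to x_{a,i'}$ ($i'\ne i$) and $y_{b,j'}\to v_b$ ($j'\ne j$) separate $s$ from $t$.
\end{proof}

Taking $f=q$ shows that the $O(q^4)$-word sketch of~\cite{AKLT15} for $(s,t)$-edge connectivity with $q$ terminals is optimal in digraphs, up to a logarithmic factor.

\begin{theorem}[Matroid Packing]\label{thm:lbpack}
Let $k\ge2$, $f\ge6$, and $r\ge3$. An oracle that decides $k$-packing under $f$ updates needs $\Omega(\min(k,f,r)\,r^2)$ bits, even if all columns are $0/1$ vectors with at most two ones.
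\end{theorem}

\begin{proof}
Let $A,B,B'$ be disjoint sets of $p=\lfloor r/3\rfloor$ coordinates, and put $d=\min(\lfloor k/2\rfloor,\lfloor f/6\rfloor,p)$. Fix a $d$-regular bipartite graph between $B$ and $B'$. For each $u\in A$, let $\Gamma_u$ be an arbitrary subgraph of it. These choices carry $p^2d$ bits. The instance consists of:
\begin{itemize}
\item $k$ \emph{diagonal} elements $(\one_w,\one_w)$ for every coordinate $w$;
\item an element $(\one_u,\one_v+\one_{v'})$ for every $u\in A$ and every edge $vv'$ of $\Gamma_u$;
\item $d-\deg_{\Gamma_u}(v)$ elements $(\one_u,\one_v)$ for every $u\in A$ and $v\in B\cup B'$.
\end{itemize}

To test whether $vv'\in\Gamma_u$, delete $2d$ diagonal elements at $u$, and $d$ at each of $v$ and $v'$. Insert $d$ copies each of $(\one_v,\one_u)$ and $(\one_{v'},\one_u)$. These are $6d\le f$ updates. Let $Z$ be the set of elements whose first vector is $\one_u$ and whose second vector involves $v$ or $v'$. Then $|Z|=2d-[vv'\in\Gamma_u]$.

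If $vv'\notin\Gamma_u$, take $Z$, the inserted elements, and the remaining diagonal elements. Their first vectors are $k$ copies of the standard basis. Their second vectors consist of $k$ copies of $\one_w$ for each $w\ne v,v'$, and $k$ vectors for each of $v$ and $v'$. A vector for $v$ is $\one_v$ or $\one_v+\one_w$ with $w\ne v,v'$, and likewise for $v'$. Taking one vector for each coordinate gives a basis, so these vectors split into $k$ bases. Hence a $k$-packing exists.

If $vv'\in\Gamma_u$, let $V_1$ be spanned by the coordinates in $A-u$, and $V_2$ by those outside $A\cup\{v,v'\}$. Then
\[
\phi(V_1,V_2)=k(r-3)+(k-2d)+2(k-d)+2d+(2d-1)=kr-1,
\]
so no $k$-packing exists.
\end{proof}

Only the diagonal elements, which are the same in every instance, are deleted in this proof. The bound is therefore not caused by having to store a list of deletable elements.

\end{document}
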